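\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\hyp}[1]{\ensuremath{(\mathbf{#1})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Averaging principle for SDEs with random coefficients]
{Averaging principle for slow-fast stochastic differential equations with random Carath\'eodory coefficients and sharp moment conditions}
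\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an averaging principle for fully coupled slow-fast stochastic differential equations whose coefficients are progressively measurable in $(t,\omega)$ and continuous in the space variables. We assume a Lyapunov condition, uniqueness of the invariant measure of the frozen equation, and strong well-posedness of the averaged equation. The slow component then converges stably in law, and we give a necessary and sufficient condition for convergence in probability. For locally monotone coefficients we deduce convergence in $L^p$ under a moment condition on the fast motion. Counterexamples show that both this condition and the range of $p$ are best possible. This extends a theorem of Liu, R\"ockner, Sun and Xie.
\end{abstract}

\maketitle

\section{Introduction}

We study the slow-fast system
\begin{equation}\label{sys}
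\left\{\begin{aligned}
dX^\ep_t&=b(t,X^\ep_t,Y^\ep_t)dt+\sigma(t,X^\ep_t,Y^\ep_t)dW_t,& X^\ep_0&=x_0\in\RR^n,\\
dY^\ep_t&=\frac1\ep f(t,X^\ep_t,Y^\ep_t)dt+\frac1{\sqrt\ep}g(t,X^\ep_t,Y^\ep_t)dW_t,& Y^\ep_0&=y_0\in\RR^m,
\end{aligned}\right.
\end{equation}
on a fixed interval $[0,T]$, with $\ep\in(0,1]$. Here $W$ is a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\FF,\{\FF_t\},\PP)$ satisfying the usual conditions, and $\FF=\FF_T$. The map
$$
(b,\sigma,f,g):[0,T]\times\RR^n\times\RR^m\times\Omega\to\RR^n\times\RR^{n\times d}\times\RR^m\times\RR^{m\times d}
$$
is progressively measurable in $(t,\omega)$ and continuous in $(x,y)$. The filtration may be larger than that of $W$. Independent noises in the two equations are obtained by writing $W=(W^1,W^2)$.

Our aim is to decide when $X^\ep$ converges, in probability or in the sense that
\begin{equation}\label{Lp}
\lim_{\ep\to0}\EE\Big(\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\Big)=0,
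\end{equation}
to the solution of the averaged equation
\begin{equation}\label{av}
d\bar X_t=\bar b(t,\bar X_t)dt+\bar\sigma(t,\bar X_t)dW_t,\qquad \bar X_0=x_0.
\end{equation}
For a function $h$ we write $\bar h(t,x)=\int h(t,x,y)\mu^{t,x}(dy)$, where $\mu^{t,x}$ is the invariant measure of the frozen equation
\begin{equation}\label{frozen}
dY_s=f(t,x,Y_s)ds+g(t,x,Y_s)d\tilde W_s.
\end{equation}
In \eqref{frozen} the variables $t,x,\omega$ are held fixed, and $\tilde W$ is a Brownian motion on another probability space. In particular, $\mu^{t,x}$ may be random.

Averaging for stochastic differential equations (SDEs) goes back to Khasminskii \cite{Kh}. Veretennikov \cite{V91} treated bounded slow drifts that are only measurable in the slow variable. Our starting point is the theorem of Liu, R\"ockner, Sun and Xie \cite{LRSX}, who proved \eqref{Lp} for locally Lipschitz drifts of polynomial growth and for random $b$ and $\sigma$. In their theorem $\sigma$ does not depend on $y$, the fast equation is strictly monotone with nonrandom coefficients, $b,f,g$ are H\"older continuous in time, and the fast motion has moments of a high order. They point out that their time discretization requires local Lipschitz conditions in place of the one-sided conditions of Krylov's well-posedness theorem \cite[Theorem 3.1.1]{LR}.

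Later work has relaxed some of these assumptions while keeping or strengthening others. De Feo \cite{dF} proved weak convergence under an ergodic hypothesis, for Lipschitz coefficients that are H\"older continuous in time. R\"ockner, Sun and Xie \cite{RSX} obtained rates for nondegenerate equations with H\"older coefficients. Cheng, Liu and R\"ockner \cite{CLR} obtained the order $1/2$ under a one-sided condition on $b$, for smooth autonomous coefficients and a uniformly elliptic fast motion. See \cite{SWX} for partially dissipative time-inhomogeneous equations and \cite{HHLY} for McKean--Vlasov equations with superlinear kernels. Recently Qian \cite{Q} proved joint convergence of $(X^\ep,W)$ for autonomous degenerate systems with $C^2$ frozen coefficients, under a contraction or controllability condition. His limit contains the same additional noise as \eqref{avB} below. As far as we know, none of the existing results covers random coefficients without time regularity, and the moment condition that is really needed in the setting of \cite{LRSX} has not been determined.

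We prove three theorems. Theorem \ref{T1} requires no regularity in time, no modulus of continuity in space, no nondegeneracy and no mixing rate. It shows that $X^\ep$ converges in probability if and only if, along the limit, $\sigma$ is almost surely constant in $y$ under the invariant measure. (That dependence of $\sigma$ on $y$ can destroy strong convergence is well known, see \cite{GKK}.) Theorem \ref{T2} gives \eqref{Lp} under one-sided conditions. In the notation of \cite{LRSX}, recalled in Section 2, it lowers the required order $k$ of moments from at least $\max\{4\theta_1,2\theta_2+2,2\theta_6,4\alpha_2\}$ to
$$
k_*:=\max\{2,\ \theta_1,\ 2\theta_2,\ \theta_2+\alpha_2\}.
$$
Theorem \ref{T3} shows that $k_*$ is the exact threshold: below it, $X^\ep$ need not converge even in law. We do not treat coefficients that are discontinuous in space. We prove no rate of convergence, and none holds in this generality (Example \ref{norate}).

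Instead of discretizing time, we use occupation measures, as in Kurtz \cite{Ku}. To handle random coefficients we carry out the compactness argument for each fixed $\omega$. We then identify the limit by means of stable convergence and extensions of the probability space, following Jacod and M\'emin \cite{JM} and Jacod \cite{J}. The passage from pathwise uniqueness to convergence in probability is in the spirit of Gy\"ongy and Krylov \cite{GK}.

Section 2 contains the assumptions and the results. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Section 4 gives applications and the counterexamples that prove Theorem \ref{T3}. The Appendix treats the well-posedness of \eqref{sys} and its moments.

The letters $c,C$ denote positive constants that do not depend on $\ep$ and may change from line to line. A subscript indicates dependence on a parameter.

\section{Main results}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\|\cdot\|$ for the Hilbert--Schmidt norm, and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. Let $\KK$ be the class of measurable adapted processes $K$ with values in $[0,\infty)$ such that $\int_0^TK_tdt<\infty$ a.s. Conditions on the coefficients are imposed for all $(t,\omega)$. We always assume that for each $R>0$ there is $K\in\KK$ with
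\begin{equation}\label{loc}
|b(t,x,y)|+\|\sigma(t,x,y)\|^2+|f(t,x,y)|+\|g(t,x,y)\|^2\leq K_t,\qquad |x|,|y|\leq R.
\end{equation}
The generator of \eqref{frozen} is
$$
\LL^{t,x}\varphi(y)=\langle f(t,x,y),\nabla\varphi(y)\rangle+\tfrac12{\rm tr}\big(gg^*(t,x,y)\nabla^2\varphi(y)\big).
$$

\smallskip\noindent
\hyp{L} For each $R>0$ there are $\Psi\in C^2(\RR^m;[0,\infty))$ and $\Phi\in C(\RR^m;[1,\infty))$, both tending to $\infty$ at infinity, and processes $K,K^{(\eta)}\in\KK$, $\eta>0$, such that for $|x|\leq R$ and $y\in\RR^m$,
$$
\LL^{t,x}\Psi(y)\leq K_t-\Phi(y),\qquad |b(t,x,y)|+\|\sigma(t,x,y)\|^2\leq K^{(\eta)}_t+\eta\Phi(y).
$$

\smallskip\noindent
\hyp{E} For each $(t,x,\omega)$ there is exactly one probability measure $\mu^{t,x}$ on $\RR^m$ such that
\begin{equation}\label{FP}
\int\LL^{t,x}\varphi\,d\mu^{t,x}=0\qquad\text{for all }\varphi\in C_c^2(\RR^m).
\end{equation}

\smallskip
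By Lemma \ref{Lmu} below, these conditions allow us to define $\bar b$, $\bar\sigma$ and
$$
\Sigma(t,x):=\int\big(\sigma(t,x,y)-\bar\sigma(t,x)\big)\big(\sigma(t,x,y)-\bar\sigma(t,x)\big)^*\mu^{t,x}(dy).
$$
The general averaged equation is
\begin{equation}\label{avB}
d\bar X_t=\bar b(t,\bar X_t)dt+\bar\sigma(t,\bar X_t)dW_t+\Sigma^{1/2}(t,\bar X_t)dB_t,\qquad\bar X_0=x_0,
\end{equation}
where $B$ is an $n$-dimensional Brownian motion independent of $\FF$. If $\sigma$ does not depend on $y$, then $\Sigma=0$ and \eqref{avB} is \eqref{av}.

By an \emph{extension} we mean a filtered probability space $(\Omega\times\Omega',\{\GG_t\},\hat\PP)$ satisfying the usual conditions, such that $\hat\PP$ has first marginal $\PP$, $\FF_t\subset\GG_t$, and every $\FF_t$-martingale is a $\GG_t$-martingale.

\smallskip\noindent
\hyp{U} Equation \eqref{avB} has a solution $\bar X$ on $[0,T]$, defined on the product of $\Omega$ with the Wiener space of $B$. On every extension carrying a $\GG_t$-Brownian motion $B$ independent of $\FF$, two continuous adapted processes that solve \eqref{avB} up to a stopping time coincide up to that time.

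\begin{theorem}\label{T1}
Suppose that \hyp{L}, \hyp{E} and \hyp{U} hold. For $\ep\in(0,1]$, let $(X^\ep,Y^\ep)$ be any solution of \eqref{sys} on $[0,T]$.

(i) $X^\ep$ converges stably in law to $\bar X$. That is, $\EE F(\cdot,X^\ep)\to\EE F(\cdot,\bar X)$ for every bounded measurable $F:\Omega\times C([0,T];\RR^n)\to\RR$ that is continuous in its second argument.

(ii) $X^\ep$ converges in probability in $C([0,T];\RR^n)$ if and only if
\begin{equation}\label{iff}
\Sigma(t,\bar X_t)=0\quad\text{for a.e. }t\in[0,T],\ \text{a.s.}
\end{equation}
In that case $\bar X$ is defined on $\Omega$, solves \eqref{av}, and $\|X^\ep-\bar X\|_\infty\to0$ in probability. This is so, in particular, whenever $\sigma$ does not depend on $y$.
\end{theorem}

We now give explicit conditions for the case $\sigma=\sigma(t,x)$. To ease comparison, we keep the names that the exponents have in \cite{LRSX}. Fix $\theta_1,\theta_2,\alpha_2,\lambda_1\geq0$ and $\theta_4\geq2$.

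\smallskip\noindent
\hyp{H_1} (i) For each $R>0$ there are $K(R)\in\KK$ and $C_R>0$ such that, for $|x|,|x_1|,|x_2|\leq R$ and all $y,y_1,y_2$,
\begin{gather*}
2\langle b(t,x_1,y)-b(t,x_2,y),x_1-x_2\rangle+\|\sigma(t,x_1)-\sigma(t,x_2)\|^2\leq K_t(R)(1+|y|^{\theta_1})|x_1-x_2|^2,\\
|b(t,x,y_1)-b(t,x,y_2)|\leq\big[K_t(R)^{1/2}+C_R(|y_1|^{\theta_2}+|y_2|^{\theta_2})\big]|y_1-y_2|.
\end{gather*}

(ii) There is $\hat K\in\KK$ such that $\EE\exp(p\int_0^T\hat K_tdt)<\infty$ for all $p>0$ and, for all $x,y$,
$$
2\langle x,b(t,x,y)\rangle\leq\hat K_t(1+|x|^2)+\lambda_1|y|^{\theta_4},\qquad\|\sigma(t,x)\|^2\leq\hat K_t(1+|x|^2).
$$

\smallskip\noindent
\hyp{H_2} (i) There is $\beta>0$ such that, for all $x,y_1,y_2$,
$$
2\langle f(t,x,y_1)-f(t,x,y_2),y_1-y_2\rangle+\|g(t,x,y_1)-g(t,x,y_2)\|^2\leq-\beta|y_1-y_2|^2.
$$

(ii) There are constants $C$ and $C_R$, $R>0$, such that, for $|x_1|,|x_2|\leq R$ and all $y,y_1,y_2$,
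\begin{gather*}
|f(t,x_1,y)-f(t,x_2,y)|\leq C_R(1+|y|^{\alpha_2})|x_1-x_2|,\\
\|g(t,x_1,y_1)-g(t,x_2,y_2)\|\leq C_R|x_1-x_2|+C|y_1-y_2|.
\end{gather*}

\smallskip\noindent
\hyp{A_k} There are $\beta_k,C>0$ such that, for all $x,y$,
$$
2\langle y,f(t,x,y)\rangle+(k-1)\|g(t,x,y)\|^2\leq-\beta_k|y|^2+C(1+|x|^{4/\theta_4}).
$$

\begin{theorem}\label{T2}
Suppose that \hyp{H_1}, \hyp{H_2} and \hyp{A_k} hold with
$$
k\geq k_*=\max\{2,\theta_1,2\theta_2,\theta_2+\alpha_2\}.
$$
If $\lambda_1>0$, suppose also that $k\geq\theta_4$. Then \eqref{sys} and \eqref{av} have unique solutions, and the following hold.

(i) If $\lambda_1=0$, then \eqref{Lp} holds for all $p>0$.

(ii) If $\lambda_1>0$, then \eqref{Lp} holds for $0<p\leq2k/\theta_4$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{T2} contains \cite[Theorem 2.3]{LRSX}. Conditions \hyp{H_1}, \hyp{H_2} and \hyp{A_k} follow from their namesakes there, after enlarging $K(R)$. That theorem assumes $\theta_2,\alpha_2\geq1$ and
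$$
k\geq\max\{4\theta_1,2\theta_2+2,2\theta_6,4\alpha_2\}\geq k_*.
$$
When $\lambda_1>0$ it assumes strict inequality and also $k>\max\{\theta_5\theta_4,2\alpha_1\theta_4\}\geq\theta_4$. Here $\theta_5,\theta_6,\alpha_1\geq1$ are further growth exponents, which we do not need. For instance, with the exponents of \cite[Example 4.2]{LRSX} and $\lambda_1>0$, the condition $k>12$ becomes $k\geq2$.

(2) When $\lambda_1>0$, the condition \hyp{A_k} in \cite{LRSX} has an additional term $-\lambda_2|y|^{\theta_4}$ on the right, with $\lambda_2>0$. We do not assume this. If the term is present for $k=2$, and $\theta_4>2$, then \eqref{ggrowth} below shows that our \hyp{A_k} holds for every $k$. In that case \eqref{Lp} holds for all $p$.
\end{remark}

None of the three numerical restrictions in Theorem \ref{T2} can be relaxed.

\begin{theorem}\label{T3}
Fix $\theta_1,\theta_2,\alpha_2\geq0$, $\theta_4\geq2$, $k\geq2$ and $T=3$. In each of the following cases there is a system \eqref{sys} that satisfies \hyp{H_1}, \hyp{H_2} and \hyp{A_k} and has the stated property. Its coefficients are nonrandom and Lipschitz in $t$, and $\sigma=0$.

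(i) If $k<k_*$: the drift $b$ is bounded, $\lambda_1=0$, and $X^\ep_T$ does not converge in law.

(ii) If $k<\theta_4$: we have $\lambda_1>0$, and the solution of \eqref{av} explodes before time $T$.

(iii) If $p>2k/\theta_4$ and $\theta_2\geq\theta_4/2-1$: we have $\lambda_1>0$ and $\EE|X^\ep_T-\bar X_T|^p\to\infty$.
\end{theorem}

For $\theta_2,\alpha_2\geq1$, the system in (i) also satisfies the conditions $(\mathbf H_1)$, $(\mathbf H_2)$ and $(\mathbf A_k)$ of \cite{LRSX}. Thus $k_*$ is the exact threshold in that smaller class as well. The same system satisfies \hyp{L} and \hyp{E}, so \hyp{U} cannot be dropped from Theorem \ref{T1}.

\section{Proof of the main results}

We first stop the system and prove tightness. Next we study the measures $\mu^{t,x}$ and show that random functions of $(t,X^\ep_t,Y^\ep_t)$ may be replaced by their averages. We then identify the stable limit, which proves Theorem \ref{T1}. Finally we verify its hypotheses in the setting of Theorem \ref{T2}.

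In Subsections 3.1--3.4 we assume \hyp{L} and \hyp{E}. We fix $R>|x_0|$ and take $\Psi,\Phi,K,K^{(\eta)}$ from \hyp{L}, enlarging $K$ so that $K\geq K^{(1)}$. Thus
\begin{equation}\label{dom}
|b(t,x,y)|+\|\sigma(t,x,y)\|^2\leq K_t+\Phi(y),\qquad|x|\leq R.
\end{equation}
Closed balls of radius $r$ about the origin are denoted by $D_r$.

\subsection{Some a-priori estimates}

For $N>1$ let
$$
\tau^\ep=T\wedge\inf\Big\{t:\ |X^\ep_t|\geq R\ \text{ or }\ \int_0^t\big(K_s+\Phi(Y^\ep_s)\big)ds\geq N\Big\},\qquad\tilde X^\ep_t=X^\ep_{t\wedge\tau^\ep}.
$$

\begin{lemma}\label{Ltight}
The family $\{\tilde X^\ep\}$ is tight in $C([0,T];D_R)$. Moreover,
\begin{equation}\label{exit}
\PP(\tau^\ep<T)\leq\PP(\|\tilde X^\ep\|_\infty\geq R)+p_{R,N},
\end{equation}
where $p_{R,N}$ does not depend on $\ep$ and tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $A^\ep_t=\int_0^{t\wedge\tau^\ep}(|b|+\|\sigma\|^2)(s,X^\ep_s,Y^\ep_s)ds$. Then $A^\ep_T\leq N$, and for $s<t$ and $\eta>0$,
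$$
A^\ep_t-A^\ep_s\leq\int_s^tK^{(\eta)}_rdr+\eta N.
$$
Hence the paths $A^\ep$ have a common random modulus of continuity. The increments of the drift part of $\tilde X^\ep$ are bounded by those of $A^\ep$. Each coordinate of its martingale part is a time-changed Brownian motion, and the increments of the time change are also bounded by those of $A^\ep$. Tightness follows.

Let $\varrho=T\wedge\inf\{t:\int_0^tK_sds\geq\sqrt N\}$. It\^o's formula for $\ep\Psi(Y^\ep_t)$ and localization give
$$
\EE\int_0^{\tau^\ep\wedge\varrho}\Phi(Y^\ep_s)ds\leq\Psi(y_0)+\sqrt N.
$$
Suppose that $\tau^\ep<T$, $\|\tilde X^\ep\|_\infty<R$ and $\int_0^TK_sds<\sqrt N$. Then the integral on the left is at least $N-\sqrt N$. So \eqref{exit} holds with
$$
p_{R,N}=\PP\Big(\int_0^TK_sds\geq\sqrt N\Big)+\frac{\Psi(y_0)+\sqrt N}{N-\sqrt N}.\qedhere
$$
\end{proof}

\subsection{The frozen equation}

Call a function $h(t,x,y,\omega)$, defined for $|x|\leq R$, \emph{admissible} if it is progressively measurable, continuous in $(x,y)$, and for each $\eta>0$ there is $K^{h,\eta}\in\KK$ with
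$$
|h(t,x,y)|\leq K^{h,\eta}_t+\eta\Phi(y).
$$
The entries of $b$, $\sigma$ and $\sigma\sigma^*$ are admissible. So is $\LL^{t,x}\varphi(y)$ for $\varphi\in C^2_c$, by \eqref{loc}. So are the entries of $\sigma u$, for any progressive $\RR^d$-valued process $u$ with $|u|^2\in\KK$.

Fix a sequence $(\varphi_j)$ in $C_c^2(\RR^m)$ such that every $\varphi\in C^2_c$ is a $C^2$-limit of functions $\varphi_j$ supported in a common ball. It suffices to test \eqref{FP} with these functions. Put $\Phi_r=\inf_{|y|\geq r}\Phi(y)$.

\begin{lemma}\label{Lmu}
For $|x|\leq R$ we have $\int\Phi\,d\mu^{t,x}\leq K_t$. The measure $\mu^{t,x}$ is progressively measurable in $(t,\omega)$ and weakly continuous in $x$. If $h$ is admissible, then so is $\bar h$.
\end{lemma}

\begin{proof}
Let $\zeta_i\in C^2([0,\infty))$ be concave and nondecreasing, with $\zeta_i(r)=r$ for $r\leq i$ and $\zeta_i$ constant for large $r$. Then $\zeta_i(\Psi)$ differs by a constant from a function in $C_c^2$. Therefore
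$$
0=\int\LL^{t,x}\zeta_i(\Psi)d\mu^{t,x}\leq\int\zeta_i'(\Psi)(K_t-\Phi)d\mu^{t,x},
$$
and Fatou's lemma gives the first claim.

If $x_i\to x$ in $D_R$, then $(\mu^{t,x_i})$ is tight, and $\LL^{t,x_i}\varphi\to\LL^{t,x}\varphi$ uniformly for $\varphi\in C^2_c$. Every limit point thus satisfies \eqref{FP} and equals $\mu^{t,x}$.

For fixed $x$, the function $\sum_j2^{-j}(1\wedge|\int\LL^{t,x}\varphi_jd\nu|)$ is progressive in $(t,\omega)$ and continuous in the probability measure $\nu$. The measure $\mu^{t,x}$ belongs to a closed set $\mathcal O$ if and only if, for some integer $i$, the infimum of this function over the compact set $\mathcal O\cap\{\nu:\int\Phi d\nu\leq i\}$ is zero. This proves measurability.

Finally, $|\bar h(t,x)|\leq K^{h,1}_t+K_t$, and
$$
\sup_{|x|\leq R}\int_{|y|\geq r}|h(t,x,y)|\mu^{t,x}(dy)\leq K_t\big(K^{h,\eta}_t/\Phi_r+\eta\big).
$$
Together with the weak continuity of $\mu^{t,x}$, this shows that $\bar h$ is continuous in $x$.
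\end{proof}

\subsection{Estimates of the occupation measures}

The next proposition takes the place of the time discretization.

\begin{proposition}\label{Pkey}
If $h$ is admissible, then, as $\ep\to0$,
$$
\sup_{t\in[0,T]}\Big|\int_0^{t\wedge\tau^\ep}\big[h(s,X^\ep_s,Y^\ep_s)-\bar h(s,X^\ep_s)\big]ds\Big|\to0\quad\text{in probability}.
$$
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of measures $\Pi$ on $[0,T]\times\RR^m$ whose time marginal is dominated by Lebesgue measure and which satisfy $\int\Phi(y)\Pi(ds,dy)\leq N$. This set is compact and metrizable in the weak topology. It contains
$$
\Pi^\ep(ds,dy)=1_{\{s\leq\tau^\ep\}}\delta_{Y^\ep_s}(dy)ds.
$$
Given $\delta>0$, choose a compact set $\mathcal C\subset C([0,T];D_R)$ with $\PP(\tilde X^\ep\in\mathcal C)\geq1-\delta$ for all $\ep$. For $z=(\xi,\Pi)\in\mathcal C\times\mathcal M$ put
$$
I_h(z)(t)=\int_{[0,t]\times\RR^m}h(s,\xi_s,y)\Pi(ds,dy).
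$$

\emph{Step 1. For a.e. $\omega$, the map $I_h:\mathcal C\times\mathcal M\to C([0,T];\RR)$ is continuous.}
Let $\chi_r:\RR^m\to[0,1]$ be continuous, equal to $1$ on $D_r$ and supported in $D_{r+1}$. For all $a,\eta>0$,
$$
\sup_z\|I_{h(1-\chi_r)}(z)\|_\infty\leq\eta N+\int_0^T(K^{h,\eta}_s-a)^+ds+\frac{aN}{\Phi_r}.
$$
The right side is made arbitrarily small by choosing $\eta$, then $a$, then $r$. It therefore suffices to treat $h\chi_r$.

For fixed $\omega$, the restriction of $h$ belongs to $L^1([0,T];C(D_R\times D_{r+1}))$. It can be approximated in this space by functions $h'$ that are jointly continuous in $(s,x,y)$, and the norm of $h-h'$ bounds $\sup_z\|I_{(h-h')\chi_r}(z)\|_\infty$. If $z_i\to z$, then $I_{h'\chi_r}(z_i)(t)\to I_{h'\chi_r}(z)(t)$ for each $t$, because the measures in $\mathcal M$ do not charge $\{t\}\times\RR^m$. The convergence is uniform in $t$, since these functions have a common Lipschitz constant.

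\emph{Step 2. A compactness argument for fixed $\omega$.} Define
$$
J(z)=\sum_j2^{-j}\big(1\wedge\|I_{\LL\varphi_j}(z)\|_\infty\big),\qquad G(z)=\|I_{h-\bar h}(z)\|_\infty.
$$
By Step 1 and Lemma \ref{Lmu}, both are a.s. continuous on $\mathcal C\times\mathcal M$. Suppose that $J(z)=0$, and write $\Pi=\Pi_s(dy)ds$. For a.e. $s$ we have $\int\LL^{s,\xi_s}\varphi_jd\Pi_s=0$ for all $j$. By \hyp{E}, $\Pi_s=\Pi_s(\RR^m)\mu^{s,\xi_s}$, and so $G(z)=0$. By compactness,
$$
G_i:=\sup\{G(z):z\in\mathcal C\times\mathcal M,\ J(z)<1/i\}\longrightarrow0\quad\text{a.s. as }i\to\infty,
$$
where $\sup\emptyset=0$. Each $G_i$ is measurable, since the supremum may be restricted to a fixed countable dense subset of $\mathcal C\times\mathcal M$.

\emph{Step 3. Conclusion.} Put $z^\ep=(\tilde X^\ep,\Pi^\ep)$, and define $I_h,J,G$ at $z^\ep$ by the same formulas. For $\varphi\in C_c^2$, It\^o's formula gives
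$$
I_{\LL\varphi}(z^\ep)(t)=\ep\big[\varphi(Y^\ep_{t\wedge\tau^\ep})-\varphi(y_0)\big]-\sqrt\ep\int_0^{t\wedge\tau^\ep}\langle\nabla\varphi(Y^\ep_s),g(s,X^\ep_s,Y^\ep_s)dW_s\rangle.
$$
By \eqref{loc}, the bracket of the last term is at most $\ep$ times a finite random variable that does not depend on $\ep$. Hence $J(z^\ep)\to0$ in probability. For $\eta>0$,
$$
\PP(G(z^\ep)>\eta)\leq\delta+\PP(J(z^\ep)\geq1/i)+\PP(G_i>\eta).
$$
Let $\ep\to0$, then $i\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We use the following compactness theorem for stable convergence \cite{JM}. Let $(Z_i)$ be a tight sequence of random elements of a Polish space $\mathcal E$. Then there is a probability measure $\hat\PP$ on $\Omega\times\mathcal E$ with first marginal $\PP$ such that, along a subsequence, $\EE F(\cdot,Z_i)\to\hat\EE F$ for all bounded measurable $F$ that are continuous in the second argument. By truncation, the same holds if $F$ is only dominated by an integrable function of $\omega$.

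\emph{Step 1. The limit of the stopped system.}
Take any sequence $\ep\to0$, and apply this theorem to $Z^\ep=(\tilde X^\ep,\tau^\ep)$ in $\mathcal E=C([0,T];D_R)\times[0,T]$. We work along the resulting subsequence. Let $(X,\tau)$ be the coordinates on $\mathcal E$, and let $\{\GG_t\}$ be the usual augmentation of the filtration generated by $\FF_t$ and $(X_{\cdot\wedge t},\tau\wedge t)$. Then $\tau$ is a stopping time. The relations
$$
X_0=x_0,\qquad X=X_{\cdot\wedge\tau},\qquad\int_0^\tau K_sds\leq N
$$
define a closed subset of $\mathcal E$ for a.e. $\omega$, and $Z^\ep$ satisfies them. So they hold $\hat\PP$-a.s. Set
$$
M_t=X_t-x_0-\int_0^{t\wedge\tau}\bar b(s,X_s)ds,\qquad M^\ep_t=\int_0^{t\wedge\tau^\ep}\sigma(s,X^\ep_s,Y^\ep_s)dW_s.
$$
By \eqref{dom} and Lemma \ref{Lmu}, both are bounded by $2R+2N$.

Let $\Lambda$ be a bounded c\`adl\`ag $\FF_t$-martingale. By the Kunita--Watanabe inequality, its covariation with $W$ equals $\int_0^\cdot u_sds$ for a progressive $u$ with $\EE\int_0^T|u_s|^2ds<\infty$. We claim that
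\begin{equation}\label{marts}
\Lambda_t,\qquad M_t,\qquad M_tM_t^*-\int_0^{t\wedge\tau}\overline{\sigma\sigma^*}(s,X_s)ds,\qquad\Lambda_tM_t-\int_0^{t\wedge\tau}\bar\sigma(s,X_s)u_sds
\end{equation}
are $\GG_t$-martingales.

Let $Q_t(\omega,z)$ be one of these processes. It is continuous in $z\in\mathcal E$, by Lemma \ref{Lmu} and dominated convergence. Let $Q^\ep$ be the corresponding $\FF_t$-martingale, formed with $M^\ep$, $\tau^\ep$ and $\sigma(s,X^\ep_s,Y^\ep_s)$. Proposition \ref{Pkey}, applied to $b$, $\sigma\sigma^*$ and $\sigma u$, shows that $\|Q(\cdot,Z^\ep)-Q^\ep\|_\infty\to0$ in probability. Moreover, $Q^\ep$, $Q(\cdot,Z^\ep)$ and $Q$ are a.s. bounded by $C(1+\int_0^T|u_s|^2ds)$. For $s<t$, $A\in\FF_s$ and a bounded continuous function $\psi$ of $(X_{\cdot\wedge s},\tau\wedge s)$, it follows that
$$
\hat\EE\big[(Q_t-Q_s)1_A\psi\big]=\lim_{\ep\to0}\EE\big[(Q^\ep_t-Q^\ep_s)1_A\psi(Z^\ep)\big]=0.
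$$
The claim follows by a monotone class argument and right continuity.

\emph{Step 2. Identification of the limit.}
Bounded martingales are dense in $L^1$, so the first item of \eqref{marts} shows that we have constructed an extension. In particular, $W$ is a $\GG_t$-Brownian motion. Taking for $\Lambda$ the stopped coordinates of $W$, we find that the covariation of $M$ and $W$ is $\int_0^{\cdot\wedge\tau}\bar\sigma(s,X_s)ds$. Consequently
$$
M'=M-\int_0^{\cdot\wedge\tau}\bar\sigma(s,X_s)dW_s
$$
has bracket $\int_0^{\cdot\wedge\tau}\Sigma(s,X_s)ds$. By the last item of \eqref{marts}, it has zero covariation with every bounded $\FF_t$-martingale.

Adjoin an independent $n$-dimensional Brownian motion $B'$ by taking a product. Let $S_t=1_{\{t\leq\tau\}}\Sigma^{1/2}(t,X_t)$, with Moore--Penrose inverse $S_t^+$, and put
$$
B_t=\int_0^tS^+_sdM'_s+\int_0^t(I-S^+_sS_s)dB'_s.
$$
By L\'evy's theorem $B$ is a Brownian motion, and $M'=\int S\,dB$. Also, $B$ has zero covariation with every $\Lambda$ as above. For a deterministic step function $v$, the product
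$$
\Lambda_t\exp\Big(i\int_0^t\langle v_s,dB_s\rangle+\frac12\int_0^t|v_s|^2ds\Big)
$$
is therefore a bounded martingale, with mean $\EE\Lambda_T$. Since $\Lambda_T$ is an arbitrary bounded $\FF$-measurable variable, $B$ is independent of $\FF$.

Thus $X$ solves \eqref{avB} up to time $\tau$. The process $\bar X$ in \hyp{U} is a nonanticipating functional of $(\omega,B)$, so it also solves \eqref{avB} on this extension. By \hyp{U}, $X=\bar X_{\cdot\wedge\tau}$.

\emph{Step 3. Removal of the stopping time.}
The portmanteau theorem and \eqref{exit} give
$$
\hat\PP(\tau<T)\leq\limsup_{\ep\to0}\PP(\tau^\ep<T)\leq\hat\PP(\|X\|_\infty\geq R)+p_{R,N}\leq\PP(\|\bar X\|_\infty\geq R)+p_{R,N}.
$$
For $F$ as in (i) we have $\EE F(\cdot,\tilde X^\ep)\to\hat\EE F(\cdot,\bar X_{\cdot\wedge\tau})$. Hence
$$
\limsup_{\ep\to0}\big|\EE F(\cdot,X^\ep)-\EE F(\cdot,\bar X)\big|\leq4\sup|F|\,\big(\PP(\|\bar X\|_\infty\geq R)+p_{R,N}\big).
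$$
The initial sequence was arbitrary, so this bound holds for the whole family. Letting $N\to\infty$ and then $R\to\infty$ proves (i).

\emph{Step 4. Proof of (ii).}
Assume \eqref{iff}. On the product of $\Omega$ with two Wiener spaces, carrying $B$ and $B'$, both $\bar X(\omega,B)$ and $\bar X(\omega,B')$ solve \eqref{avB} driven by $B$, because the last integral in \eqref{avB} vanishes for both. By \hyp{U} they coincide. So $\bar X$ is a.s. a function of $\omega$ alone, and it solves \eqref{av}. Now apply (i) to $F(\omega,\xi)=1\wedge\|\xi-\bar X(\omega)\|_\infty$.

Conversely, suppose that $X^\ep\to X^0$ in probability. Applying (i) to $1\wedge\|\xi-X^0(\omega)\|_\infty$ gives $\bar X=X^0$ a.s. By \eqref{avB}, the variable $\int_0^T\Sigma^{1/2}(t,X^0_t)dB_t$ is then $\FF$-measurable. Conditionally on $\FF$, it is also centered Gaussian with covariance $\int_0^T\Sigma(t,X^0_t)dt$. This covariance must vanish, which is \eqref{iff}. \qed

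\subsection{The averaged equation under monotonicity conditions}

We recall Krylov's theorem \cite[Theorem 3.1.1]{LR}. Consider an SDE whose drift $a(t,z)$ and diffusion coefficient $\varsigma(t,z)$ are progressive and continuous in $z$. It has a unique solution if on each ball, for some $K\in\KK$,
$$
|a|+\|\varsigma\|^2\leq K_t,\qquad2\langle a(t,z_1)-a(t,z_2),z_1-z_2\rangle+\|\varsigma(t,z_1)-\varsigma(t,z_2)\|^2\leq K_t|z_1-z_2|^2,
$$
and if $2\langle z,a\rangle+\|\varsigma\|^2\leq K'_t(1+|z|^2)$ on the whole space for some $K'\in\KK$.

\begin{lemma}\label{Lerg}
Suppose that \hyp{H_2} and \hyp{A_k} hold with $k\geq2$. Then there is $k'>k$ such that, for $\ell\in[2,k']$,
\begin{equation}\label{lyap}
\LL^{t,x}|y|^\ell\leq-c|y|^\ell+C(1+|x|^{2\ell/\theta_4}).
\end{equation}
Condition \hyp{E} holds. The solution $Y^{t,x}$ of \eqref{frozen} starting at $0$ converges in law to $\mu^{t,x}$, and
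\begin{equation}\label{mom}
\sup_{s\geq0}\tilde\EE|Y^{t,x}_s|^k+\int|y|^k\mu^{t,x}(dy)\leq C(1+|x|^{2k/\theta_4}),
\end{equation}
where $\tilde\EE$ denotes expectation with respect to $\tilde W$.
\end{lemma}

\begin{proof}
Condition \hyp{A_k} at $y=0$ and the Lipschitz continuity of $g$ in $y$ give
\begin{equation}\label{ggrowth}
\|g(t,x,y)\|^2\leq C(1+|x|^{4/\theta_4}+|y|^2).
\end{equation}
Hence \hyp{A_{k'}} holds for $k'>k$ close to $k$. Since
$$
\LL^{t,x}|y|^\ell\leq\tfrac\ell2|y|^{\ell-2}\big(2\langle y,f\rangle+(\ell-1)\|g\|^2\big),
$$
Young's inequality gives \eqref{lyap}.

Equation \eqref{frozen} is well posed by Krylov's theorem, and \eqref{lyap} yields the first bound in \eqref{mom}. By \hyp{H_2}(i), solutions starting at $y_1$ and $y_2$ and driven by the same noise are at mean square distance at most $e^{-\beta s}|y_1-y_2|^2$ at time $s$. The Krylov--Bogoliubov argument now gives an invariant measure. The contraction shows that it is unique and attracts every initial law. It satisfies \eqref{mom} by Fatou's lemma, and \eqref{FP} by It\^o's formula.

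Conversely, let a probability measure $\nu$ satisfy \eqref{FP}. The operator $\LL^{t,x}$ maps the algebra $C_c^2$ into $C_c$ and satisfies the positive maximum principle. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\nu$ is the one-dimensional law of a stationary solution of its martingale problem. A version of this process is a weak solution of \eqref{frozen} up to explosion, and \eqref{lyap} excludes explosion. By uniqueness in law, $\nu$ is invariant. This proves \hyp{E}.
\end{proof}

Comparing frozen solutions in order to obtain monotonicity of $\bar b$ is an idea also used in \cite{CLR}. To reach the threshold $k_*$, we compare them in $L^q$ with $q\leq2$.

\begin{lemma}\label{Lcouple}
Under the assumptions of Lemma \ref{Lerg}, let $q\in[1,2]$ and $q\alpha_2\leq k$. For $|x_1|,|x_2|\leq R$ there is a coupling $\pi$ of $\mu^{t,x_1}$ and $\mu^{t,x_2}$ with
$$
\int|y_1-y_2|^q\pi(dy_1,dy_2)\leq C_R|x_1-x_2|^q.
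$$
\end{lemma}

\begin{proof}
We may assume that $\delta:=|x_1-x_2|>0$. Put $\Delta=Y^{t,x_1}-Y^{t,x_2}$, $S=\delta^2+|\Delta|^2$ and $P=1+|Y^{t,x_2}|^{\alpha_2}$. By \hyp{H_2}, the drift of $S$ is at most
$$
-\beta|\Delta|^2+C_R\delta|\Delta|P+C_R\delta^2\leq-\beta S+C_R\delta S^{1/2}P.
$$
The function $r\mapsto r^{q/2}$ is concave and increasing. By It\^o's formula and Young's inequality, the drift of $S^{q/2}$ is therefore at most
$$
\tfrac q2\big(-\beta S^{q/2}+C_R\delta S^{(q-1)/2}P\big)\leq-\tfrac\beta4S^{q/2}+C_R\delta^qP^q.
$$
Since $q\alpha_2\leq k$, \eqref{mom} gives $\sup_s\tilde\EE S_s^{q/2}\leq C_R\delta^q$. Take for $\pi$ any weak limit point, as $s\to\infty$, of the law of $(Y^{t,x_1}_s,Y^{t,x_2}_s)$.
\end{proof}

\begin{lemma}\label{Lav}
Under the assumptions of Theorem \ref{T2}, conditions \hyp{L}, \hyp{E} and \hyp{U} hold.
\end{lemma}

\begin{proof}
Take $\Psi=|y|^{k'}$ and $\Phi=1+c|y|^{k'}$, as in \eqref{lyap}. For $|x|\leq R$, condition \hyp{H_1}(i) gives
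$$
|b(t,x,y)|\leq|b(t,x,0)|+K_t(R)+C_R(1+|y|^2+|y|^{\theta_2+1}).
$$
As $\max\{2,\theta_2+1\}\leq k<k'$, this and \eqref{loc} prove \hyp{L}. Condition \hyp{E} is part of Lemma \ref{Lerg}.

Set $q=k/(k-\theta_2)$. The inequality $k\geq2\theta_2$ means that $q\leq2$, and $k\geq\theta_2+\alpha_2$ means that $q\alpha_2\leq k$. Let $\pi$ be the coupling of Lemma \ref{Lcouple}. Since $1/q+\theta_2/k=1$, H\"older's inequality and \eqref{mom} yield
$$
\int|b(t,x_2,y_1)-b(t,x_2,y_2)|\,d\pi\leq C_R\big(1+K_t(R)^{1/2}\big)|x_1-x_2|.
$$
Using also $k\geq\theta_1$, we obtain, for $|x_1|,|x_2|\leq R$,
\begin{align*}
&2\langle\bar b(t,x_1)-\bar b(t,x_2),x_1-x_2\rangle+\|\sigma(t,x_1)-\sigma(t,x_2)\|^2\\
&\quad\leq K_t(R)|x_1-x_2|^2\int(1+|y|^{\theta_1})\mu^{t,x_1}(dy)+2|x_1-x_2|\int|b(t,x_2,y_1)-b(t,x_2,y_2)|\,d\pi\\
&\quad\leq C_R(1+K_t(R))|x_1-x_2|^2.
\end{align*}
Since $\lambda_1=0$ or $k\geq\theta_4$, \eqref{mom} also gives
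$$
2\langle x,\bar b(t,x)\rangle+\|\sigma(t,x)\|^2\leq(2\hat K_t+C)(1+|x|^2).
$$
By Lemma \ref{Lmu} and Krylov's theorem, \eqref{av} has a unique solution on $\Omega$.

Finally, let $X,X'$ solve \eqref{av} up to a stopping time on some extension. Stop them also when either leaves $D_R$. Then $\exp(-C_R\int_0^t(1+K_s(R))ds)|X_t-X'_t|^2$, stopped at that time, is a nonnegative local supermartingale starting at $0$. It therefore vanishes. Letting $R\to\infty$ proves \hyp{U}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{Lwp} in the Appendix, \eqref{sys} has a unique solution. By Lemma \ref{Lav} and Theorem \ref{T1}, $\|X^\ep-\bar X\|_\infty\to0$ in probability. For $p$ in the stated range, Lemma \ref{Lwp} provides $p'>p$ with $\sup_\ep\EE\|X^\ep\|_\infty^{p'}<\infty$. Fatou's lemma gives $\EE\|\bar X\|_\infty^{p'}<\infty$. Hence the variables $\|X^\ep-\bar X\|^p_\infty$ are uniformly integrable, and \eqref{Lp} follows. \qed

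\section{Examples}

\subsection{Applications}

In this subsection $W^1,W^2$ are independent one-dimensional Brownian motions.

\begin{example}
Let $a>1/2$, and let $s_t=1$ if $W^2_t>0$ and $s_t=-1$ otherwise. Consider
$$
\left\{\begin{aligned}
dX^\ep_t&=\big[-1_{\{W^1_t>0\}}(X^\ep_t)^{1/3}-(X^\ep_t)^3(Y^\ep_t)^2+Y^\ep_t\big]dt+X^\ep_tdW^1_t,\\
dY^\ep_t&=\ep^{-1}(s_tX^\ep_t-aY^\ep_t)dt+\ep^{-1/2}Y^\ep_tdW^1_t.
\end{aligned}\right.
$$
Both drifts are random and discontinuous in time, and $b$ is not locally Lipschitz. Conditions \hyp{H_1} and \hyp{H_2} hold with $\theta_1=\alpha_2=0$, $\theta_2=1$ and $\theta_4=2$, so $k_*=2$. Condition \hyp{A_k} holds for $2\leq k<2a+1$. Theorem \ref{T2} gives \eqref{Lp} for all $p<2a+1$, with
$$
\bar b(t,x)=-1_{\{W^1_t>0\}}x^{1/3}-\frac{2x^5}{a(2a-1)}+\frac{s_tx}a.
$$
\end{example}

\begin{example}
Let $dX^\ep_t=Y^\ep_tdt+dW^1_t$ and $dY^\ep_t=\ep^{-1}(X^\ep_t-(Y^\ep_t)^3)dt$. The fast motion has no noise, and at $x=0$ it relaxes only polynomially. Condition \hyp{L} holds with $\Psi=y^2$ and $\Phi=1+y^4$. If $\mu$ satisfies \eqref{FP}, then $(x-y^3)\mu(dy)$ is a multiple of Lebesgue measure. It is nonnegative to the left of $x^{1/3}$ and nonpositive to the right, so it vanishes. Thus \hyp{E} holds with $\mu^x=\delta_{x^{1/3}}$.

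The drift $\bar b(x)=x^{1/3}$ is not locally monotone. However, SDEs with bounded measurable drift and identity diffusion matrix are strongly well posed \cite{V81}, and \hyp{U} follows by localization. So $X^\ep\to\bar X$ in probability, by Theorem \ref{T1}.
\end{example}

\begin{example}
Let $dX^\ep_t=W^1_tdt+Y^\ep_tdW^1_t$ and $dY^\ep_t=-\ep^{-1}Y^\ep_tdt+\sqrt{2/\ep}\,dW^2_t$, with $x_0=0$. Here $\bar\sigma=0$ and $\Sigma=1$. By Theorem \ref{T1}, $X^\ep_t$ converges stably, but not in probability, to $\int_0^tW^1_sds+B_t$. At $t=1$ the limit has variance $4/3$. The usual rule of replacing $\sigma$ by $(\overline{\sigma^2})^{1/2}$ would give $\int_0^tW^1_sds+W^1_t$, with variance $7/3$. With random coefficients, the form \eqref{avB} is therefore needed even to identify the limiting law.
\end{example}

\begin{example}\label{norate}
For $\phi\in C([0,T];\RR)$, let $dX^\ep_t=|Y^\ep_t-\phi(t)|dt$ and $dY^\ep_t=\ep^{-1}(\phi(t)-Y^\ep_t)dt$, with $x_0=y_0=0$. Theorem \ref{T2} applies, with $\bar X=0$ and $X^\ep_T=\|Y^\ep-\phi\|_{L^1}$. Testing with $\phi(t)=\cos jt$, $j\to\infty$, shows that the linear map $\phi\mapsto Y^\ep-\phi$ from $C$ to $L^1$ has norm at least $2T/\pi$. By the Banach--Steinhaus theorem, for each positive function $r(\ep)\to0$ there is $\phi$ with $\limsup_{\ep\to0}X^\ep_T/r(\ep)=\infty$.
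\end{example}

\subsection{Counterexamples: proof of Theorem \ref{T3}}

Here $W$ is one-dimensional and $\sigma=0$. We write
$$
H(r)=\max\{-1,\min\{r,1\}\},\qquad w(u)=1\vee|u|,\qquad\chi(t)=\min\{(t-1)^+,1\}.
$$
In each case we choose a number $\kappa>k$ and put $a=(\kappa-1)/2$.

\begin{proof}[Proof of (i)]
Choose $\kappa\in(k,k_*)$. Since $\kappa>2$, at least one of the following holds, and we fix one that does:
$$
{\rm(a)}\ \ \theta_1>\kappa,\qquad{\rm(b)}\ \ \theta_2+\alpha_2>\kappa,\qquad{\rm(c)}\ \ 2\theta_2>\kappa.
$$
Take $\nu>\theta_2^2/2$. In case (c) we also require
\begin{equation}\label{nu}
\nu-\theta_2^2/2<\theta_2(\theta_2-\kappa/2).
\end{equation}
Let $\psi(t)=t(1-t)^+\sin(\log t)$, which is Lipschitz. For $x\in\RR$, $y=(u,v,z)\in\RR^3$ and a small $\eta>0$, define
\begin{align*}
b(t,x,y)&=\psi(t)H(z)+\chi(t)\big[H(xw(u)^{\theta_1})+H(vw(u)^{\theta_2})\big],\\
f(t,x,y)&=\big(1-au,\ -\nu v+\eta\chi(t)H(xw(u)^{\alpha_2}),\ -z\big),\\
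g(y)&=\big(u,\ \theta_2H(v),\ 0\big).
\end{align*}
Take $x_0=0$ and $y_0=(0,0,1)$. We consider the solution for all $t\geq0$, and write $X=X^\ep$ and $Y^\ep=(U,V,Z)$.

\emph{Step 1. The hypotheses.}
The function $H(rw(u)^\theta)$ has Lipschitz constant at most $\theta$ in $u$ and at most $w(u)^\theta$ in $r$. This gives \hyp{H_1} with $\lambda_1=0$, and \hyp{H_2}(ii). The left side of \hyp{H_2}(i) is at most
$$
-(\kappa-2)|\Delta u|^2-(2\nu-\theta_2^2)|\Delta v|^2+2\eta\alpha_2|\Delta u||\Delta v|-2|\Delta z|^2,
$$
which is negative definite for small $\eta$. The left side of \hyp{A_k} is at most
$$
2u-(\kappa-k)u^2-2\nu v^2+2\eta|v|+(k-1)\theta_2^2-2z^2,
$$
so \hyp{A_k} holds.

\emph{Step 2. A small displacement whose sign oscillates with $\ep$.}
On $[0,1]$ we have $V=0$ and $Z_t=e^{-t/\ep}$. Hence $X_1$ is nonrandom, and
$$
X_1=\int_0^1\psi(t)e^{-t/\ep}dt=\ep^2\,{\rm Im}\big(\Gamma(2+i)\ep^{i}\big)+O(\ep^3).
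$$
Thus $X_1\geq\ep^3$ along one sequence $\ep\to0$, and $X_1<0$ along another.

We have $U\geq0$ at all times. Suppose that $X_1>0$. While $X>0$, the one-dimensional comparison theorem gives $V\geq0$, and so $X$ is nondecreasing. Hence $V\geq0$ and $X$ is nondecreasing on $[1,\infty)$. For $t\geq1$ the system is invariant under $(x,v)\mapsto(-x,-v)$, so $X_1<0$ implies $X_3<0$. It remains to find $\delta>0$ such that, for all small $\ep$,
\begin{equation}\label{goal}
X_1\geq\ep^3\quad\Longrightarrow\quad\PP(X_3\geq\delta)\geq1/2.
\end{equation}
From now on we assume that $X_1\geq\ep^3$.

\emph{Step 3. The gain from one excursion of the fast motion.}
Put $\lambda=\kappa$ in cases (a) and (b), and $\lambda=2\theta_2$ in case (c). Let
$$
m_1=\lambda-\frac\kappa2>0,\qquad m_2=\theta_2\lambda-\nu-\frac{\theta_2^2}2,\qquad
\gamma=\begin{cases}\theta_1m_1&\text{in case (a)},\\(\theta_2+\alpha_2)m_1&\text{in case (b)},\\\theta_2m_1+m_2&\text{in case (c)}.\end{cases}
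$$
Then $\gamma>\lambda^2/2$. In cases (a) and (b) this is immediate. In case (c) it is \eqref{nu}, which also gives $m_2>0$. Choose $D$ so large that
$$
\rho:=\frac1\gamma\Big(\frac{\lambda^2}2+\frac{\pi^2}{8D^2}\Big)<1.
$$
Let $S\geq2$ be a finite stopping time, let $L\geq3$, and put
$$
B_s=\ep^{-1/2}(W_{S+\ep s}-W_S),\qquad\mathcal A=\{|B_s-\lambda s|<D\text{ for all }s\in[0,L]\}.
$$
The event $\mathcal A$ is independent of $\FF_S$. Optional stopping for the martingale $e^{\pi^2s/(8D^2)}\cos(\pi B_s/(2D))$ shows that $\PP(\sup_{s\leq L}|B_s|<D)\geq e^{-\pi^2L/(8D^2)}$. The Cameron--Martin formula then gives
\begin{equation}\label{prob}
\PP(\mathcal A)\geq e^{-\lambda D}e^{-\rho\gamma L}.
\end{equation}
We claim that if $0<r\leq e^{-\gamma L}$ and $X_S\geq r$, then
\begin{equation}\label{gain}
X_{S+\ep L}-X_S\geq c\,\ep\,re^{\gamma L}\quad\text{a.s. on }\mathcal A,
\end{equation}
with $c$ independent of $\ep,S,L,r$.

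Write $U(s)=U_{S+\ep s}$, and similarly $V(s)$ and $X(s)$. Let $\varrho$ be the first time $s$ at which $|B_s-\lambda s|=D$. Variation of constants gives, for $1\leq s\leq\varrho$,
\begin{equation}\label{Ulow}
U(s)\geq\int_0^1\exp\Big(B_s-B_\xi-\frac\kappa2(s-\xi)\Big)d\xi\geq ce^{m_1s}.
\end{equation}
In case (a), it follows that $b\geq cre^{\gamma L}$ for $s\in[L-1,L]$ on $\mathcal A$. This proves \eqref{gain}.

For the other two cases, note that
$$
dV(s)=\big(-\nu V(s)+F_s\big)ds+\theta_2H(V(s))dB_s,\qquad F_s=\eta H\big(X(s)w(U(s))^{\alpha_2}\big)\geq0.
$$
Put $(s_0,\phi)=(L-2,\,c_1re^{\alpha_2m_1L})$ in case (b), and $(s_0,\phi)=(0,\,c_1r)$ in case (c). If the constant $c_1$ is small, then $F_s\geq\phi$ for $s\in[s_0,s_0+1]$ with $s\leq\varrho$. In case (b) this uses \eqref{Ulow} and $re^{\alpha_2m_1L}\leq1$. For $s\geq s_0$ define
$$
\tilde V(s)=\phi\int_{s_0}^{s\wedge(s_0+1)}\exp\Big(\theta_2(B_s-B_\xi)-\Big(\nu+\frac{\theta_2^2}2\Big)(s-\xi)\Big)d\xi.
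$$
This process solves $d\tilde V=(-\nu\tilde V+\phi1_{[s_0,s_0+1]})ds+\theta_2\tilde VdB$ with $\tilde V(s_0)=0$. By comparison, $V\geq\tilde V$ until time $\varrho$ or until $\tilde V$ reaches $1$, whichever comes first. On $\mathcal A$ we have
$$
\tilde V(s)\leq C\phi e^{m_2(s-s_0)}\ \text{ on }[s_0,L],\qquad\tilde V(s)\geq c\phi e^{m_2(s-s_0)}\ \text{ on }[s_0+1,L],
$$
with constants independent of $c_1$. In both cases the upper bound is at most $Cc_1re^{\gamma L}\leq Cc_1$, which is less than $1$ after decreasing $c_1$. So $V\geq\tilde V$ on $[s_0,L]$. The lower bound and \eqref{Ulow} now give $V(s)w(U(s))^{\theta_2}\geq cre^{\gamma L}$ on $[L-1,L]$. This proves \eqref{gain}.

\emph{Step 4. Escape from the origin.}
Let $\delta\leq e^{-3\gamma}$ and $\ep<\delta$. Suppose that $X\geq r$ at a finite stopping time not smaller than $2$, where $\ep^3\leq r<\delta$. Put $\vartheta=r\vee\ep$ and $L=\gamma^{-1}\log(1/\vartheta)$, and cut the subsequent time into windows of length $\ep L$.

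The events $\mathcal A$ belonging to these windows are independent, and by \eqref{prob} each has probability at least $c\vartheta^\rho$. By \eqref{gain}, each occurrence increases $X$ by at least $c\ep r/\vartheta$. Since $X$ is nondecreasing, $C\vartheta/\ep$ occurrences bring it above $2r$. The expected time needed for this is at most
$$
C\,\frac\vartheta\ep\,\vartheta^{-\rho}\,\ep L\leq C\vartheta^{(1-\rho)/2}.
$$
Sum this bound over the levels $r=2^j\ep^3<\delta$. Counted from time $2$, the expected time for $X$ to reach $\delta$ is at most
$$
C\ep^{(1-\rho)/2}\log(1/\ep)+C\delta^{(1-\rho)/2}.
$$
Fix $\delta$ so that the last term is at most $1/4$. For small $\ep$ the sum is at most $1/2$, and Markov's inequality gives \eqref{goal}.

Along the two sequences of Step 2 we thus have $\PP(X^\ep_3\geq\delta)\geq1/2$ and $\PP(X^\ep_3\leq0)=1$, respectively. Hence $X^\ep_3$ does not converge in law.
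\end{proof}

\begin{proof}[Proof of (ii)]
Choose $\kappa\in(k,\theta_4)$, and take $m=1$, $f=1-ay$ and $g=y$. Then \hyp{H_2} and \hyp{A_k} hold, and the invariant density is proportional to $y^{-\kappa-1}e^{-2/y}$ on $(0,\infty)$. For an integer $j\geq1$ let
$$
b(x,y)=(x\vee1)^j\,\chi\big(|y|^{\theta_4}(x\vee1)^{-j-1}\big).
$$
This function is Lipschitz on $[-R,R]\times\RR$ for every $R$, and $2xb\leq2|y|^{\theta_4}$. So \hyp{H_1} holds with $\lambda_1=2$. If $j$ is large, then
$$
\bar b(x)\geq cx^{j-(j+1)\kappa/\theta_4}\geq cx^2,\qquad x\geq1.
$$
For large $x_0$, the solution of \eqref{av} therefore explodes before time $T$.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $\ell=p\theta_4/2$ and choose $\kappa\in(k,\ell)$. Take
$$
b=|y|^{\theta_4/2},\qquad f=-ay,\qquad g=y,\qquad x_0=0,\qquad y_0=1.
$$
The hypotheses hold with $\lambda_1=1$. We have $\mu^{t,x}=\delta_0$, $\bar X=0$ and $Y^\ep_t=\exp(W_t/\sqrt\ep-\kappa t/(2\ep))$. Integrating only over $[T-\ep,T]$ gives $X^\ep_T\geq\ep(Y^\ep_{T-\ep})^{\theta_4/2}\zeta$. Here $\zeta>0$ is independent of $Y^\ep_{T-\ep}$, and its law does not depend on $\ep$. Hence
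$$
\EE|X^\ep_T|^p\geq c\,\ep^p\exp\Big(\frac{\ell(\ell-\kappa)(T-\ep)}{2\ep}\Big)\longrightarrow\infty.\qedhere
$$
\end{proof}

\section{Appendix}

\begin{lemma}\label{Lwp}
Suppose that \hyp{H_1}, \hyp{H_2} and \hyp{A_k} hold with $k\geq2$, and that $k\geq\theta_4$ if $\lambda_1>0$. Let $k'>k$ be as in Lemma \ref{Lerg}. Then \eqref{sys} has a unique solution for each $\ep\in(0,1]$. Moreover,
$$
\sup_{\ep\in(0,1]}\EE\|X^\ep\|^{p'}_\infty<\infty
$$
for every $p'>0$ if $\lambda_1=0$, and for $0<p'<2k'/\theta_4$ if $\lambda_1>0$.
\end{lemma}

\begin{proof}
Fix $\ep$. Conditions \hyp{H_1}(i) and \hyp{H_2} give Krylov's local monotonicity condition for the pair $(x,y)$. On the ball of radius $R$ it holds with the process $C_R(1+K_t(R)+\ep^{-1})$. If $\lambda_1=0$, the coercivity condition follows from \hyp{H_1}(ii) and \hyp{A_k}, so the system is well posed.

If $\lambda_1>0$, add to the drift of $Y^\ep$ the locally Lipschitz term $-\lambda_1|y|^{\theta_4-2}y\min\{(|y|-j)^+,1\}$. For each $j\geq1$ the modified system satisfies Krylov's conditions, and it agrees with \eqref{sys} for $|y|\leq j$. By local uniqueness, the solutions of these systems determine a unique solution of \eqref{sys} up to an explosion time.

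Let $q\geq2$ be arbitrary if $\lambda_1=0$, and let $q=2k'/\theta_4>2$ otherwise. Put $P_t=(1+|X^\ep_t|^2)^{q/2}$. By \hyp{H_1}(ii) and Young's inequality, the drift of $P$ is at most
$$
C(1+\hat K_t)P_t+C_1|Y^\ep_t|^{k'},
$$
where $C_1=0$ if $\lambda_1=0$. If $\lambda_1>0$, then by \eqref{lyap} the drift of $\ep|Y^\ep_t|^{k'}$ is at most $-c|Y^\ep_t|^{k'}+CP_t$. With this constant $c$, set
$$
Z_t=P_t+\ep\,\frac{C_1}c\,|Y^\ep_t|^{k'}.
$$
In both cases the drift of $Z$ is at most $C(1+\hat K_t)Z_t$. Put $A_t=C\int_0^t(1+\hat K_s)ds$. Then $e^{-A}Z$ is a nonnegative local supermartingale up to explosion. Hence
$$
\PP\Big(\sup_te^{-A_t}Z_t\geq r\Big)\leq Z_0/r\leq C/r,\qquad r>0,
$$
where the supremum is over times before explosion. When $\lambda_1>0$ we have $C_1>0$, so this excludes explosion.

The same bound shows that $\sup_te^{-A_t}Z_t$ has moments of every order less than $1$, uniformly in $\ep$. For $p'<q$,
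$$
\|X^\ep\|_\infty^{p'}\leq e^{p'A_T/q}\Big(\sup_te^{-A_t}Z_t\Big)^{p'/q}.
$$
Since $A_T$ has all exponential moments, H\"older's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLR} M. Cheng, Z. Liu and M. R\"ockner, Averaging principle and normal deviation for multi-scale SDEs with polynomial nonlinearity, arXiv:2308.10751.

\bibitem{dF} F. de Feo, The averaging principle for non-autonomous slow-fast stochastic differential equations and an application to a local stochastic volatility model, \emph{J. Differential Equations} 302 (2021), 406--443.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{GKK} D. Givon, I. G. Kevrekidis and R. Kupferman, Strong convergence of projective integration schemes for singularly perturbed stochastic differential systems, \emph{Commun. Math. Sci.} 4 (2006), 707--729.

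\bibitem{GK} I. Gy\"ongy and N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996), 143--158.

\bibitem{HHLY} W. Hong, S. Hu, W. Liu and S. Yang, Asymptotics of multi-scale McKean--Vlasov diffusions with super-linear kernels: a lifted semigroup approach, arXiv:2604.22510.

\bibitem{J} J. Jacod, On continuous conditional Gaussian martingales and stable convergence in law, \emph{S\'eminaire de Probabilit\'es} 31 (1997), 232--246.

\bibitem{JM} J. Jacod and J. M\'emin, Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e, \emph{S\'eminaire de Probabilit\'es} 15 (1981), 529--546.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Ku} T. G. Kurtz, Averaging for martingale problems and stochastic approximation, in \emph{Applied Stochastic Analysis}, Lect. Notes Control Inf. Sci. 177, Springer, 1992, 186--209.

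\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Universitext, Springer, 2015.

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun and Y. Xie, Averaging principle for slow-fast stochastic differential equations with time dependent locally Lipschitz coefficients, \emph{J. Differential Equations} 268 (2020), 2910--2948. Numbering as in arXiv:1809.01424.

\bibitem{Q} H. Qian, Poisson equations under sharp Dini conditions and limit theorems for multiscale degenerate diffusions, arXiv:2612.21137.

\bibitem{RSX} M. R\"ockner, X. Sun and L. Xie, Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients, arXiv:1907.09256.

\bibitem{SWX} X. Sun, J. Wang and Y. Xie, Averaging principles for time-inhomogeneous multi-scale SDEs with partially dissipative coefficients, arXiv:2506.18558.

\bibitem{V81} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR-Sb.} 39 (1981), 387--403.

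\bibitem{V91} A. Yu. Veretennikov, On the averaging principle for systems of stochastic differential equations, \emph{Math. USSR-Sb.} 69 (1991), 271--284.

\end{thebibliography}

\end{document}
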